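\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbG}{\mathbb G}
\newcommand{\dM}{d_{\mathcal M}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\Large\sc A Sharp Uniform Central Limit Theorem for\\ Functional Data on Riemannian Manifolds}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf ABSTRACT}\end{center}

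\noindent Principal component analysis of manifold-valued curves begins with the sample Fr\'echet mean function. Existing central limit theorems for this function keep the trajectories off the cut locus of the mean and require Lipschitz paths. We remove both restrictions, on every complete Riemannian manifold, assuming a unique mean at which the Fr\'echet function has a uniform nondegenerate quadratic expansion. For bounded trajectories with modulus of continuity $o(1/\log(1/h))$, the uniform central limit theorem holds if and only if the candidate Gaussian limit has continuous paths. This modulus cannot be relaxed. Among bounded processes with modulus of order $\log^{-\alpha}(1/h)$, the theorem holds without exception exactly when $\alpha>1/2$ if the manifold has no cut points, and exactly when $\alpha>1$ otherwise. Unbounded trajectories are covered with no curvature assumption, and the root-$n$ rates for the covariance function, eigenfunctions and scores persist for bounded trajectories that cross the cut locus. The main tool is that, at any Fr\'echet mean, the logarithm map is Lipschitz on average in both of its arguments.

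\medskip
\noindent{\it Key words and phrases:} Central Limit Theorem, Cut Locus, Fr\'echet Mean, Functional Principal Component Analysis, Semiconcavity, Uniform Convergence

\medskip
\noindent{\bf MSC2020 Subject Classification:} Primary 62R30; secondary 62R10, 60F17.

\section{Introduction}

Riemannian functional principal component analysis (RFPCA), introduced by Dai and M\"uller (2018), represents a sample of curves on a manifold through their logarithms at the sample Fr\'echet mean function. Its asymptotic theory rests on their Theorem~1, a central limit theorem (CLT) for that function in the supremum norm. The theorem assumes that the manifold is a closed submanifold of a Euclidean space and that the paths are Lipschitz with a square integrable constant. It also confines the paths to a tube around the mean that is narrower than the injectivity radius. On a sphere, this excludes every model whose marginal distributions have a positive density.

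Lin and Yao (2019) dispensed with the embedding and obtained weak convergence in an $L^2$ space of vector fields, for Lipschitz paths that never meet the cut locus of the mean. Dubey and M\"uller (2022) gave convergence rates for time-varying means in metric spaces. Discretely observed curves were studied by Shao, Lin and Yao (2022), and minimax rates were found by Chang and Hu (2026) under a smooth and strongly convex loss.

For data without a time index, the cut locus is much better understood. The CLT of Bhattacharya and Patrangenaru (2005) was extended to distributions with mass near the cut locus by Hotz and Huckemann (2015), Bhattacharya and Lin (2017) and Hotz, Le and Wood (2024); see also Pal (2026). Lytchak and Huckemann (2025), completing work of Le and Barden (2014), used semiconcavity to show that the cut locus of a Fr\'echet mean has probability zero. Nakabayashi (2026) used semiconcavity and bracketing to linearize the sample mean on any complete manifold. These results concern one distribution at a time. For curves, an event that is null at each fixed time can occur along most paths. The log-mapped trajectories then jump, and the sample can crowd near the cut locus at exceptional times. We know of no uniform CLT in this situation.

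The simplest statement one could hope for is that the sample Fr\'echet mean function satisfies the uniform CLT exactly when the log-mapped process does. We determine how far this is true. Theorem~\ref{thm:clt} proves it for all continuous paths when the cut locus is out of reach. It also proves it, with no condition on the cut locus, for bounded paths with modulus $\omega(h)=o(1/\log(1/h))$. Theorem~\ref{thm:sharp} shows that the statement is false on every manifold with a cut point, and that on the circle it fails for every concave modulus that is not $o(1/\log(1/h))$. Theorem~\ref{thm:exponent} gives the critical logarithmic exponent for the uniform CLT on each complete manifold.

Notation and estimators are set out in Section~\ref{s:model}. The limit theorem and its consequences for RFPCA are in Section~\ref{s:theory}, optimality is the subject of Section~\ref{s:sharp}, and Brownian motion on spheres is treated in Section~\ref{s:bm}. Proofs are collected in the Appendix.

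\section{Mean functions and principal components for random trajectories}\label{s:model}

\subsection{Preliminaries}

Throughout, $\cM$ is a connected, complete, smooth Riemannian manifold of dimension $d\ge1$, with distance $\dM$ and a fixed reference point $o$. We put $\rho(p,x)=\dM(p,x)^2/2$. By Nash's theorem we may view $\cM$ as isometrically embedded in some $\bbR^{d_0}$. The embedding need not be closed, and serves only to subtract points, and vectors from different tangent spaces. The Euclidean norm and inner product are $|\cdot|$ and $\ip\cdot\cdot$.

The initial velocities of the minimizing geodesics from $p$ to $x$ form the nonempty compact set
\[
\Log(p,x)=\{v\in T_p\cM:\ \exp_pv=x,\ |v|=\dM(p,x)\},
\]
and $\log_px$ denotes any Borel selection from it. The cut locus $\Cut(p)$ consists of the points at which geodesics from $p$ cease to minimize. The relation $x\in\Cut(p)$ is symmetric, and $\rho$ is smooth where it does not hold. We say that $\cM$ \emph{has a cut point} if some $\Cut(p)$ is nonempty, as is the case for every compact $\cM$. Some pair of points is then joined by two minimizing geodesics (Bishop 1977).

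\subsection{Riemannian functional principal component analysis}

Let $X(t)$, $t\in\cT=[0,1]$, be an $\cM$-valued process, and let $R=\sup_t\dM(o,X(t))$. The Fr\'echet function, mean function and log-mapped process are
\[
F(p,t)=E\rho(p,X(t)),\qquad \mu(t)=\operatorname*{arg\,min}_{p\in\cM}F(p,t),\qquad V(t)=\log_{\mu(t)}X(t).
\]
The covariance function $G(t,s)=E[V(t)V(s)^T]$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenfunctions $\phi_k$. We write $W$ for the centered Gaussian process with covariance $G$.

\subsection{Estimation}

Given independent copies $X_1,\dots,X_n$ of $X$, let $\hmu(t)$ be any minimizer of $F_n(p,t)=n^{-1}\sum_i\rho(p,X_i(t))$. It need not be unique or continuous. Put
\[
\hat w(t)=\log_{\mu(t)}\hmu(t),\qquad V_i(t)=\log_{\mu(t)}X_i(t),\qquad \bar V(t)=\frac1n\sum_{i=1}^nV_i(t).
\]
For RFPCA we take $\hmu$ jointly measurable in time and data, and set $\hat V_i(t)=\log_{\hmu(t)}X_i(t)$ and $\hat G(t,s)=n^{-1}\sum_i\hat V_i(t)\hat V_i(s)^T$. The eigenpairs of $\hat G$ are $(\hat\lambda_k,\hat\phi_k)$, with signs chosen so that $\int\ip{\hat\phi_k}{\phi_k}\,dt\ge0$. The scores $\xi_{ik}=\int\ip{V_i}{\phi_k}\,dt$ are estimated by $\hat\xi_{ik}=\int\ip{\hat V_i}{\hat\phi_k}\,dt$.

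We say that the \emph{uniform CLT holds for $\hmu$} if $\sqrt n\,\hat w$ converges weakly in $\ell^\infty(\cT,\bbR^{d_0})$ to a Gaussian process with continuous paths. It \emph{holds for $V$} if $\sqrt n\,\bar V$ does. Outer probabilities are used where needed.

\section{Theoretical properties}\label{s:theory}

Our basic assumptions are the following.
\begin{enumerate}[label=(B\arabic*)]
\item $X$ has continuous paths and $ER^2<\infty$.
\item For each $t$, the minimizer $\mu(t)$ is unique.
\item There are symmetric positive definite operators $\Lambda(t)$ on $T_{\mu(t)}\cM$ such that, uniformly in $t$,
\[
F(\exp_{\mu(t)}w,t)-F(\mu(t),t)=\tfrac12\ip w{\Lambda(t)w}+o(|w|^2)\quad\text{as }w\to0.
\]
\end{enumerate}
Condition (B3) is the usual Hessian condition, in a form that does not require $F$ to be twice differentiable. The operator $\Lambda(t)$ may differ from the expected Hessian of $\rho$ by a contribution from the cut locus (Hotz, Le and Wood 2024).

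Path regularity is measured by $N(\eps)$, the smallest number of sets $\cT_j$ in a partition of $\cT$ such that
\[
P\{\diam X(\cT_j)>\eps\}\le\eps\quad\text{for every }j.
\]
It is finite under (B1) and nonincreasing in $\eps$. We use any one of three conditions.
\begin{enumerate}[label=(C\arabic*)]
\item $R$ is bounded and $\eps\log N(\eps)\to0$ as $\eps\to0$.
\item For some $q\in(2,\infty]$, $R\in L^q$ and $\int_0^1\{\log N(\eps)\}^{1/2}\eps^{-1/2-1/q}\,d\eps<\infty$.
\item For some $r>0$, almost surely no point of $\Cut(X(t))$ is within distance $r$ of $\mu(t)$, for any $t$.
\end{enumerate}
Only (C3) mentions the cut locus. It is vacuous when $\cM$ has no cut points, and it asks nothing of the paths beyond continuity.

A \emph{modulus} is a concave increasing continuous function $\omega$ on $[0,1]$ with $\omega(0)=0$. The process $X$ \emph{has modulus $\omega$} if $\dM(X(s),X(t))\le\omega(|s-t|)$ for all $s,t$, almost surely. Then $N(\omega(h))\le\lceil1/h\rceil$. So for bounded $R$, (C1) holds if $\omega(h)\log(1/h)\to0$. Condition (C2) holds with $q=\infty$ if $\omega$ is a multiple of
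\[
\omega_\alpha(h)=\{1+\alpha+\log(1/h)\}^{-\alpha}
\]
for some $\alpha>1$. If the paths are H\"older continuous of some order, and the H\"older constant has a finite moment of some positive order, then $N(\eps)$ grows at most polynomially in $1/\eps$. In that case (C2) only requires $ER^q<\infty$ for some $q>2$.

The logarithm map is discontinuous at the cut locus. The next result shows that a Fr\'echet mean always stays far enough from these discontinuities for the map to be Lipschitz on average. It applies equally to population and empirical distributions.

\begin{Proposition}\label{prop:lip}
For each compact $\cK\subset\cM$ there are $C,\delta_0>0$ with the following property. If $Q$ is any probability measure on $\cK$, $p\in\cK$ is a Fr\'echet mean of $Q$, and $0<\delta\le\delta_0$, then
\[
\int\sup\big\{|v'-\log_px|:\ v'\in\Log(p',x'),\ \dM(p,p')\le\delta,\ \dM(x,x')\le\delta\big\}\,dQ(x)\le C\delta .
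\]
\end{Proposition}

\begin{Proposition}\label{prop:cons}
Under (B1) and (B2), $\mu$ is continuous, and $V$ is centered and continuous in mean square. Moreover, $\sup_t\dM(\hmu(t),\mu(t))=o_p(1)$ and $\sup_t|\bar V(t)|=o_p(1)$.
\end{Proposition}

Our main result is as follows.

\begin{Theorem}\label{thm:clt}
Assume (B1)--(B3) and one of (C1)--(C3). Then
\begin{equation}\label{eq:lin}
\sup_{t\in\cT}\frac{|\hat w(t)-\Lambda(t)^{-1}\bar V(t)|}{|\bar V(t)|+n^{-1/2}}=o_p(1).
\end{equation}
The uniform CLT holds for $\hmu$ if and only if it holds for $V$, and in that case
\[
\sqrt n\,\log_{\mu(\cdot)}\hmu(\cdot)\ \stackrel{L}{\longrightarrow}\ \Lambda(\cdot)^{-1}W(\cdot).
\]
Under (C1), this happens if and only if $W$ has a version with continuous paths. Under (C2), it always happens.
\end{Theorem}

\begin{Remark}
The hypotheses of Theorem~1 of Dai and M\"uller (2018) imply (B1)--(B3) and (C2) with $q=\infty$, and their convergence in a chart follows by the delta method. Their assumptions on the embedding, the support, the chart, the uniqueness of $\hmu$, and the Lipschitz continuity of $X$ and $\mu$ are therefore all removed.
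\end{Remark}

The rates for RFPCA in Theorems~2 and~3 of that paper extend as well. Their proof used a uniform bound on each $\hat V_i-V_i$, which is not available when $V_i$ jumps. Proposition~\ref{prop:lip}, applied to the empirical distribution, gives a bound on average that is sufficient.

\begin{Theorem}\label{thm:cov}
Assume (B1)--(B3), that $R$ is bounded, and that the uniform CLT holds for both $\hmu$ and $V$; (C2) with $q=\infty$ guarantees this. Then
\[
\sup_{t,s}\|\hat G(t,s)-G(t,s)\|_F=O_p(n^{-1/2}),\qquad \sup_k|\hat\lambda_k-\lambda_k|=O_p(n^{-1/2}).
\]
For every simple eigenvalue $\lambda_k>0$ and every fixed $i$,
\[
\sup_t|\hat\phi_k(t)-\phi_k(t)|=O_p(n^{-1/2}),\qquad |\hat\xi_{ik}-\xi_{ik}|=O_p(n^{-1/2}).
\]
\end{Theorem}

\section{Optimality of the regularity conditions}\label{s:sharp}

Without some path regularity, a CLT for the log-mapped data does not even give a root-$n$ rate for the mean function.

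\begin{Theorem}\label{thm:sharp}
Let $\omega$ be a modulus and $\ell=\limsup_{h\to0}\omega(h)\log(1/h)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\ell=\infty$ and $\cM$ has a cut point. There is a bounded process with modulus $\omega$, satisfying (B1)--(B3), such that the uniform CLT holds for $V$ but $\sqrt n\sup_t\dM(\hmu(t),\mu(t))\to\infty$ in probability along a subsequence.
\item Suppose that $\ell>0$ and $\cM=S^1$. There is a process with modulus $\omega$, satisfying (B1)--(B3), such that the uniform CLT holds for $V$ but not for $\hmu$.
\end{enumerate}
\end{Theorem}

Thus $\ell=0$ is exactly the condition on $\omega$ under which the equivalence in Theorem~\ref{thm:clt} is valid for all bounded processes on all manifolds. We next ask when the uniform CLT holds outright. Let $\mathcal P_\alpha$ be the class of bounded processes that satisfy (B1)--(B3) and have some multiple of $\omega_\alpha$ as a modulus.

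\begin{Theorem}\label{thm:exponent}
The uniform CLT holds for $\hmu$ for every process in $\mathcal P_\alpha$ if and only if
\[
\alpha>1/2\ \text{ when $\cM$ has no cut point},\qquad \alpha>1\ \text{ when $\cM$ has a cut point}.
\]
\end{Theorem}

The value $1/2$ is the classical Euclidean threshold associated with the theorem of Jain and Marcus (1975). A single cut point doubles it, whatever the dimension and curvature. Finally, (C2) holds if $R\in L^q$ and $\log N(\eps)=O(\eps^{-b})$ with $b<1-2/q$, and this exponent is optimal.

\begin{Proposition}\label{prop:q}
For $q\in(2,\infty]$ and $b>1-2/q$, there is a process on $\cM=\bbR$ satisfying (B1)--(B3), $R\in L^q$ and $\log N(\eps)=O(\eps^{-b})$, for which the uniform CLT fails.
\end{Proposition}

\begin{Remark}
These results are sharp over classes of processes. We do not characterize the uniform CLT for an individual process that satisfies none of (C1)--(C3). Nor do we treat degenerate $\Lambda(t)$, for which the limit can be non-Gaussian even at a single time (Hotz and Huckemann 2015).
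\end{Remark}

\section{Brownian trajectories on spheres}\label{s:bm}

Brownian motion on a sphere has full support at every positive time and paths that are not Lipschitz. On the circle it also crosses the cut locus of its mean with positive probability.

\begin{Corollary}\label{cor:bm}
Let $X$ be Brownian motion on $S^d$, $d\ge1$, started at $o$. Then $\mu\equiv o$, the uniform CLT holds for $\hmu$ on $[0,1]$, and the conclusions of Theorem~\ref{thm:cov} hold.
\end{Corollary}

\section*{Appendix: Proofs}

We write $P_n$ for the empirical measure, $\bbG_n=\sqrt n(P_n-P)$, and $\kappa(x)=1+\dM(o,x)$. Constants $c,C>0$ may change from line to line. We use the following results, along with the inequalities of Bernstein and Sudakov and Dudley's entropy criterion.
\begin{enumerate}[label=(T\arabic*)]
\item For a set $A$ with a semimetric, let $\gamma_2(A)=\inf\sup_{f\in A}\sum_{k\ge0}2^{k/2}\diam A_k(f)$. The infimum is over nested partitions, the $k$th having at most $2^{2^k}$ cells (one cell for $k=0$), and $A_k(f)$ is the cell containing $f$. For a centered Gaussian process with its $L^2$ distance, $\gamma_2$ is within universal constant factors of the expected supremum. For a finite set $A\ni0$ of centered functions bounded by $B$, with the $L^2(P)$ distance,
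\[
E\max_{f\in A}|\bbG_nf|\le C\{\gamma_2(A)+Bn^{-1/2}\log|A|\}.
\]
See Talagrand (2014, Theorems 2.4.1 and 2.2.23); the second is applied with Bernstein's inequality.
\item A class with $\int_0^\infty\{\log N_{[\,]}(\eps,L^2(P))\}^{1/2}d\eps<\infty$ is Donsker (Ossiander 1987).
\item A bounded centered $\bbR^{d_0}$-valued process with modulus $C\omega_\alpha$, $\alpha>1/2$, satisfies the uniform CLT (Jain and Marcus 1975).
\end{enumerate}

\subsection*{Geometric estimates}

Fix a compact set $\cK\subset\cM$. For $p\in\cK$ and $|w|\le1$ we have $\exp_pw=p+w+O(|w|^2)$. For $p,p'\in\cK$ and $\dM(x,x')\le1$,
\begin{equation}\label{eq:rholip}
|\rho(p',x')-\rho(p,x)|\le C\kappa(x)\{\dM(p,p')+\dM(x,x')\}.
\end{equation}
Given $v\in\Log(p,x)$, let $\zeta\in T_x\cM$ be the velocity of $\gamma(s)=\exp_p(sv)$ at $s=1$. The geodesic flow $(p,v)\mapsto(x,\zeta)$ is a diffeomorphism of the tangent bundle. Hence it and its inverse are Lipschitz on compact sets.

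The first lemma is the standard semiconcavity of $\rho$. For \eqref{eq:sc1}, compare Lytchak and Huckemann (2025).

\begin{Lemma}\label{lem:sc}
For $p,p'\in\cK$, $x\in\cM$ and $v\in\Log(p,x)$,
\begin{equation}\label{eq:sc1}
\rho(p',x)\le\rho(p,x)-\ip v{p'-p}+C\kappa(x)\dM(p,p')^2 .
\end{equation}
If also $x,x'\in\cK$, then
\begin{equation}\label{eq:sc2}
\rho(p',x')\le\rho(p,x)-\ip v{p'-p}+\ip\zeta{x'-x}+C\{\dM(p,p')^2+\dM(x,x')^2\}.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $r\in(0,1)$ such that $\rho$ is smooth, with bounded second derivatives, on pairs of points within $3r$ of a common point of $\cK$. By \eqref{eq:rholip} we may assume $\dM(p,p'),\dM(x,x')\le r$. Let $s=\min(1/3,r/|v|)$, so that $1/s\le C\kappa(x)$. The triangle and Cauchy--Schwarz inequalities give
\[
\rho(p',x')\le\frac{\rho(p',\gamma(s))}s+\frac{\rho(\gamma(s),\gamma(1-s))}{1-2s}+\frac{\rho(\gamma(1-s),x')}s,
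\]
with equality at $(p',x')=(p,x)$. The first term has gradient $-v$ at $p'=p$, and the last has gradient $\zeta$ at $x'=x$. Taylor expansion of the first term gives \eqref{eq:sc1}, and expansion of both gives \eqref{eq:sc2}.
\end{proof}

The next lemma bounds the oscillation of the logarithm by a second difference of $\rho$, whose mean has a sign at a minimizer. Part (ii) is close to the secant bounds that Nakabayashi (2026) uses for a fixed data point. Part (iii), which lets the data point move as far as the base point, is what yields the sharp threshold.

\begin{Lemma}\label{lem:key}
There are $\delta_0\in(0,1]$ and a continuous function $U_\delta(p,x)$ of $(\delta,p,x)\in(0,\delta_0]\times\cK\times\cM$, with $\delta\kappa(x)\le U_\delta(p,x)\le C\kappa(x)$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $p\in\cK$ is a Fr\'echet mean of a distribution $Q$ with finite second moment, then
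\[
\int U_\delta(p,x)\,dQ(x)\le C\delta\int\kappa\,dQ.
\]
\item If $v\in\Log(p,x)$, $v'\in\Log(p',x')$, $\dM(p,p')\le\delta$ and $\dM(x,x')\le\eps\le1$, then
\[
|v'-v|\le C\{U_\delta(p,x)+\kappa(x)\eps/\delta\}.
\]
\item If moreover $x\in\cK$ and $\dM(x,x')\le\delta$, then $|v'-v|\le CU_\delta(p,x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a=A\delta$ and $\delta_0=1/A$, with $A\ge1$ to be chosen. With $du$ the uniform probability on the unit sphere of $T_p\cM$, define
\[
S_a(p,x)=\frac1a\int\big\{2\rho(p,x)-\rho(\exp_p(au),x)-\rho(\exp_p(-au),x)\big\}\,du .
\]
Then $|S_a|\le C\kappa(x)$ by \eqref{eq:rholip}, and $\int S_a(p,x)\,dQ(x)\le0$ when $p$ is a Fr\'echet mean of $Q$.

We apply Lemma~\ref{lem:sc} on the closed unit neighborhood of $\cK$. Until $A$ is fixed, constants do not depend on it. Write $\Delta=|v'-v|$, $\kappa=\kappa(x)$ and $z=\exp_p(au)$. In case (ii), use \eqref{eq:sc1} from $(p',x')$ to $(z,x')$ and from $(p,x)$ to $(p',x)$, and use \eqref{eq:rholip} twice to exchange $x$ and $x'$. This gives
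\[
\rho(z,x)\le\rho(p,x)-\ip{v'}{z-p}+\ip{v'-v}{p'-p}+C\kappa(a^2+\eps).
\]
In case (iii), use \eqref{eq:sc2} from $(p',x')$ to $(z,x)$ and from $(p,x)$ to $(p',x')$. With $\zeta'$ the terminal velocity belonging to $v'$,
\[
\rho(z,x)\le\rho(p,x)-\ip{v'}{z-p}+\ip{v'-v}{p'-p}+\ip{\zeta-\zeta'}{x'-x}+Ca^2 .
\]
Since the geodesic flow is Lipschitz, $|\zeta-\zeta'|\le C(\Delta+\delta)$. So in both cases
\[
\rho(z,x)\le\rho(p,x)-a\ip{v'}u+C\{\delta\Delta+\kappa(a^2+\eps)\},
\]
where $\eps$ is replaced by $0$ in case (iii).

By \eqref{eq:sc1}, $\rho(\exp_p(-au),x)\le\rho(p,x)+a\ip vu+C\kappa a^2$. Add the last two inequalities, and note that the integrand of $S_a$ is even in $u$. That integrand is thus at least
\[
a|\ip{v'-v}u|-C\{\delta\Delta+\kappa(a^2+\eps)\}.
\]
The component of $v'-v$ normal to $T_p\cM$ has norm at most $C\kappa\delta$. With $c_d=\int|u_1|\,du>0$, it follows that
\[
S_a(p,x)\ge c_d\Delta-C\Delta/A-C\kappa(a+\eps/a).
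\]
Fix $A\ge2C/c_d$. Then $c_d\Delta/2\le S_{A\delta}+C'\kappa\delta+C\kappa\eps/\delta$ for a constant $C'$. Taking $(p',x',v')=(p,x,v)$ shows that $S_{A\delta}\ge-C'\kappa\delta$. All the claims now hold for $U_\delta=S_{A\delta}+(C'+1)\kappa\delta$.
\end{proof}

Proposition~\ref{prop:lip} is immediate from (i) and (iii). Now let $p\in\cK$ be a Fr\'echet mean of $Q$, and apply (i) and (ii) with $x'=x$. Letting $\delta\to0$ shows that $\Log(p,x)$ is a singleton for $Q$-almost all $x$. Also, for $p'\in\cK$,
\begin{equation}\label{eq:avg}
\int\log_px\,dQ(x)=0,\qquad \int|\log_{p'}x-\log_px|\,dQ(x)\le C\dM(p,p')\int\kappa\,dQ .
\end{equation}
The first identity follows by integrating \eqref{eq:sc1} and letting $p'\to p$ in the direction of $\int\log_px\,dQ$. The inequality is trivial when $\dM(p,p')>\delta_0$.

\subsection*{Proofs for Section~\ref{s:theory}}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
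Since $F(p,t)\ge\dM(o,p)^2/4-ER^2/2$ and $F(o,t)\le ER^2/2$, all $\mu(t)$ lie in a compact ball $\cK$. The same argument for $F_n$ puts all $\hmu(t)$ in $\cK$ with probability tending to one, after enlarging $\cK$. The function $F$ is jointly continuous. Compactness and (B2) then show that $\mu$ is continuous and that the minima are well separated, uniformly in $t$. The law of large numbers in $\mathcal C(\cK\times\cT)$ gives uniform consistency.

By \eqref{eq:avg}, $EV(t)=0$. Applied to the empirical distribution, \eqref{eq:avg} gives
\begin{equation}\label{eq:emp}
|\bar V(t)|\le\frac1n\sum_{i=1}^n|\hat V_i(t)-V_i(t)|\le C\,\dM(\hmu(t),\mu(t))\,P_n(1+R),
\end{equation}
so $\sup_t|\bar V(t)|=o_p(1)$. For fixed $t$, the set $\Log(\mu(t),X(t))$ is almost surely a singleton. As $\Log$ has a closed graph, $V$ is almost surely continuous at $t$. Dominated convergence gives mean square continuity.
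\end{proof}

From now on $\cK$ also contains the unit neighborhood of $\mu(\cT)$, and the range of $X$ when $R$ is bounded. We abbreviate $U_\delta(t)=U_\delta(\mu(t),X(t))$, so that $EU_\delta(t)\le C\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
For $w\in T_{\mu(t)}\cM$ put
\[
r_{t,w}=\rho(\exp_{\mu(t)}w,X(t))-\rho(\mu(t),X(t))+\ip{V(t)}w .
\]
The goal is a version of the stochastic differentiability condition of Pollard (1985) that is uniform in time: for every sequence $\delta_n\to0$,
\begin{equation}\label{eq:sd}
\sup_{t\in\cT}\ \sup_{|w|\le\delta_n}\frac{|(P_n-P)r_{t,w}|}{|w|^2+1/n}=o_p(1).
\end{equation}

\emph{Step 1: \eqref{eq:sd} implies \eqref{eq:lin} and the equivalence.}
For a continuous vector field $u$ along $\mu$, (B3) exhibits $\ip u{\Lambda u}$ as a uniform limit of continuous functions of $t$. So $\Lambda$ is continuous, and its eigenvalues are bounded away from $0$ and $\infty$. Let $w^*=\Lambda^{-1}\bar V$. By Proposition~\ref{prop:cons}, there is a sequence $\delta_n\to0$ such that $\sup_t(|\hat w|+|w^*|)\le\delta_n$ with probability tending to one. By (B3) and \eqref{eq:sd}, uniformly in $t$ and $|w|\le\delta_n$,
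\[
F_n(\exp_{\mu(t)}w,t)-F_n(\mu(t),t)=\tfrac12\ip w{\Lambda(t)w}-\ip{\bar V(t)}w+o_p(1)(|w|^2+1/n).
\]
The left side is no larger at $\hat w$ than at $w^*$. Hence
\[
\tfrac12\ip{\hat w-w^*}{\Lambda(\hat w-w^*)}\le o_p(1)(|\hat w-w^*|^2+|w^*|^2+1/n),
\]
which is \eqref{eq:lin}. If either of $\sqrt n\sup_t|\hat w|$ and $\sqrt n\sup_t|\bar V|$ is $O_p(1)$, then \eqref{eq:lin} shows that both are, and that $\sqrt n\sup_t|\hat w-w^*|=o_p(1)$. This proves the equivalence and identifies the limit.

\emph{Step 2: \eqref{eq:sd} under (C1).}
Write $z=\exp_{\mu(t)}w$. Let $\tilde r_{t,z}$ be $r_{t,w}$ with $\ip{V(t)}w$ replaced by $\ip{V(t)}{z-\mu(t)}$. This changes $(P_n-P)r_{t,w}$ by at most $C|\bar V(t)||w|^2$, so it suffices to treat $\tilde r$.

Given $p,x\in\cK$ and $v\in\Log(p,x)$ with terminal velocity $\zeta$, define
\[
\Gamma(z,y;z',y')=\rho(z',y')-\rho(z,y)+\ip v{z'-z}-\ip\zeta{y'-y}.
\]
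Suppose that $z,z'$ are within $\delta$ of $p$ and that $y,y'$ are within $\delta$ of $x$. Apply \eqref{eq:sc2} at $(z,y)$ and at $(z',y')$. By Lemma~\ref{lem:key}(iii) and the Lipschitz property of the flow, the velocities that appear differ from $v$ and $\zeta$ by at most $CU_\delta(p,x)$. Thus
\begin{equation}\label{eq:gamma}
|\Gamma(z,y;z',y')|\le CU_\delta(p,x)\{\dM(z,z')+\dM(y,y')\}.
\end{equation}

Fix $\eta\in(0,1)$. Consider a scale $\delta=2^ln^{-1/2}\le\delta_0/2$, where $l\ge0$ is an integer, and put $\eps=\eta\delta$. Take a partition $\{\cT_j\}$ that attains $N(\eps)$. Divide $\{(t,z):\dM(z,\mu(t))\le\delta\}$ into cells on which $t$ stays in one $\cT_j$, and $\mu(t)$ and $z$ each range over a set of diameter at most $\eps$. By (C1), the number of cells needed is at most
\[
CN(\eps)\eps^{-2d}\le CN(\eta n^{-1/2})(n/\eta^2)^d=\exp\{o(\sqrt n)\}.
\]
In a given cell, fix $(s,z_0)$ and take $(p,x,v)=(\mu(s),X(s),V(s))$. For $(t,z)$ in the cell,
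\[
\tilde r_{t,z}-\tilde r_{s,z_0}=\Gamma(z_0,x;z,X(t))-\Gamma(p,x;\mu(t),X(t))+\ip{V(t)-v}{z-\mu(t)} .
\]
Let $\mathcal E=\{\diam X(\cT_j)>\eps\}$. Off $\mathcal E$, use \eqref{eq:gamma} at scale $2\delta$ and Lemma~\ref{lem:key}(iii) at scale $\eps$. On $\mathcal E$, use $|\tilde r|\le C\delta$. We obtain
\[
|\tilde r_{t,z}-\tilde r_{s,z_0}|\le B:=C\{\eps U_{2\delta}(s)+\delta U_\eps(s)+\delta1_{\mathcal E}\},\qquad PB\le C\eta\delta^2 .
\]
Also $|\tilde r_{s,z_0}|=|\Gamma(p,x;z_0,x)|\le C\delta U_\delta(s)$.

Both $B$ and $\tilde r_{s,z_0}$ are bounded by $C\delta$ and have first absolute moment at most $C\delta^2$. Their variances are therefore at most $C\delta^3$. By Bernstein's inequality, each has an empirical mean within $\eta\delta^2$ of its expectation, except with probability
\[
2\exp(-c\eta^2n\delta)\le2\exp(-c\eta^2\sqrt n).
\]
Take a union bound over all cells and the $O(\log n)$ scales. With probability tending to one, on every cell,
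\[
|(P_n-P)\tilde r_{t,z}|\le|(P_n-P)\tilde r_{s,z_0}|+|(P_n-P)B|+2PB\le C\eta\delta^2 ,
\]
where $C$ does not depend on $\eta$. The smallest scale $\delta\ge|w|$ satisfies $\delta^2\le4|w|^2+1/n$. Since $\eta$ is arbitrary, \eqref{eq:sd} follows.

\emph{Step 3: the Gaussian criterion under (C1).}
Necessity of a continuous version of $W$ follows from the finite-dimensional CLT. For sufficiency we discretize at scale $n^{-1/2}$, in the manner of Gin\'e and Zinn (1984). For small $\eps$, refine a partition attaining $N(\eps)$ into at most $CN(\eps)\eps^{-d-1}$ cells, on each of which $t$ and $\mu(t)$ vary by at most $\eps$. Choose a representative $\pi(t)$ in each cell. On a cell with representative $s$,
\begin{equation}\label{eq:Vbr}
|V(t)-V(s)|\le B':=C\{U_\eps(s)+1_{\mathcal E}\},\qquad B'\le C,\qquad PB'\le C\eps .
\end{equation}
Take $\eps=\eta n^{-1/2}$, so that there are $\exp\{o(\sqrt n)\}$ cells. Bernstein's inequality gives $P(P_nB'>PB'+\eps)\le\exp(-c\eta\sqrt n)$. Hence $\sup_t|\bbG_nV(t)-\bbG_nV(\pi(t))|\le C\eta$ with probability tending to one.

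For $h>0$, apply (T1) to the set of coordinates of $V(s)-V(s')$, where $s,s'$ are representatives with $|s-s'|\le2h$. This gives
\[
E\max_{s,s'}|\bbG_nV(s)-\bbG_nV(s')|\le CE\sup_{|t-t'|\le2h}|W(t)-W(t')|+o(1).
\]
If $W$ is continuous, the expectation on the right tends to zero with $h$. Letting $n\to\infty$, then $h\to0$, and then $\eta\to0$ shows that $\bbG_nV$ is asymptotically equicontinuous. So the uniform CLT holds for $V$.

\emph{Step 4: (C2) with $q=\infty$.}
By monotonicity of $N$,
\[
\{\eps\log N(\eps)\}^{1/2}\le\tfrac12\int_0^\eps\{\log N(u)\}^{1/2}u^{-1/2}\,du\to0,
\]
so (C1) holds. By \eqref{eq:Vbr}, $\cT$ is covered by $CN(\eps)\eps^{-d-1}$ balls of radius $C\sqrt\eps$ in the $L^2$ distance of $W$. Dudley's integral therefore converges. So $W$ has a version that is uniformly continuous for that distance, and this version is continuous in $t$ by Proposition~\ref{prop:cons}.

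\emph{Step 5: (C2) with $q<\infty$.}
For a unit vector $u\in T_{\mu(t)}\cM$ and $0<a\le\delta_0$, let $\gamma(b)=\exp_{\mu(t)}(bu)$ and
\[
f_{t,u,a}=\frac{\rho(\gamma(a),X(t))-\rho(\mu(t),X(t))}a=-\frac1a\int_0^a\ip{\log_{\gamma(b)}X(t)}{\gamma'(b)}\,db .
\]
The second expression is valid because $b\mapsto\rho(\gamma(b),X(t))$ is Lipschitz, and \eqref{eq:sc1} identifies its derivative wherever it exists. Put $f_{t,u,0}=-\ip{V(t)}u$. All these functions are bounded by $C(1+R)$. We show that they form a Donsker class.

For small $\eps$, divide the index set into at most $CN(\eps)\eps^{-2d}$ cells, on which $t$ stays in one $\cT_j$ and each of $\mu(t),u,a$ varies by at most $\eps$. Fix $(s,u_0,a_0)$ in a cell, let $\kappa=\kappa(X(s))$, and define $\mathcal E$ as in Step~2. We claim that off $\mathcal E$, for every $\delta\in[4\eps,\delta_0]$,
\[
|f_{t,u,a}-f_{s,u_0,a_0}|\le C_1\{U_\delta(s)+\kappa\eps/\delta\}.
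\]
If $a_0\ge\delta/2$, then $a\ge\delta/4$, and the claim follows from \eqref{eq:rholip}. If $a_0<\delta/2$, both geodesics stay within $\delta$ of $\mu(s)$ and have velocity $u_0+O(\delta)$. By Lemma~\ref{lem:key}(ii), both functions are then within $C\{U_\delta(s)+\kappa\eps/\delta\}$ of $-\ip{V(s)}{u_0}$. This proves the claim. Enlarging $C_1$ if necessary, the difference is bounded off $\mathcal E$ by
\[
\Delta=C_1\min\Big[\kappa,\ \inf_{4\eps\le\delta\le\delta_0}\{U_\delta(s)+\kappa\eps/\delta\}\Big].
\]

For $2C_1\eps/\delta_0\le\theta\le C_1/2$, take $\delta=2C_1\eps/\theta$. Then $\Delta>\theta\kappa$ implies $2C_1U_\delta(s)>\theta\kappa$, so
\[
E[\kappa1\{\Delta>\theta\kappa\}]\le C\delta/\theta\le C\eps/\theta^2 .
\]
By monotonicity this bound extends to $\theta\le C_1$. Therefore
\[
E(\Delta^2/\kappa)=\int_0^{C_1}2\theta\,E[\kappa1\{\Delta>\theta\kappa\}]\,d\theta\le C\eps\log(1/\eps).
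\]
Splitting according to whether $\kappa\le\eps^{-1/q}$ gives
\[
E\Delta^2\le C\eps^{1-1/q}\log(1/\eps)+C\eps^{1-2/q}\le C\eps^{1-2/q}.
\]
H\"older's inequality gives $E[(1+R)^21_{\mathcal E}]\le C\eps^{1-2/q}$. The brackets $f_{s,u_0,a_0}\pm\{\Delta+C(1+R)1_{\mathcal E}\}$ thus have $L^2$ size at most $C\eps^{1/2-1/q}$. By (C2) and (T2), the class is Donsker.

Taking $a=0$, and $u$ from a continuous orthonormal frame along $\mu$, gives weak convergence of $\bbG_nV$. The limit is continuous in $t$ by Proposition~\ref{prop:cons}. Next, $r_{t,au}=a(f_{t,u,a}-f_{t,u,0})$, and Lemma~\ref{lem:key}(ii) gives
\[
|f_{t,u,a}-f_{t,u,0}|\le C\min\{U_a(t),1+R\}.
\]
The right side has mean $O(a)$ and a square integrable envelope. So its second moment tends to zero with $a$, uniformly in $t$. Asymptotic equicontinuity now gives
\[
\sup_t\sup_{0<|w|\le\delta_n}|(P_n-P)r_{t,w}|/|w|=o_p(n^{-1/2}),
\]
which implies \eqref{eq:sd}.

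\emph{Step 6: \eqref{eq:sd} under (C3).}
We may take $r<1$ smaller than the injectivity radius on $\cK$. Almost surely, the Hessian $H(z,t)$ of $\rho(\cdot,X(t))$ at $z$ is continuous on the compact set $\{(z,t):\dM(z,\mu(t))\le r/2\}$. It is bounded above by $C(1+R)$, by \eqref{eq:sc1}.

For a lower bound, let $x=X(t)\ne z$. By (C3), the minimizing geodesic from $x$ to $z$ remains minimizing up to a point $z^+$ at distance $r/4$ beyond $z$. Thus $\dM(x,\cdot)\ge\dM(x,z^+)-\dM(\cdot,z^+)$, with equality at $z$. The Hessian of $\dM(x,\cdot)$ at $z$ is therefore at least $-C$, and $H(z,t)\ge-C(1+R)$.

The uniform law of large numbers now applies to $H$. Since $r_{t,w}=\int_0^1(1-b)H(\gamma(b),t)(\gamma'(b),\gamma'(b))\,db$ with $\gamma(b)=\exp_{\mu(t)}(bw)$, we obtain \eqref{eq:sd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Let $\tilde G(t,s)=n^{-1}\sum_iV_i(t)V_i(s)^T$. The $V_i$ and $\hat V_i$ are uniformly bounded, so \eqref{eq:emp} gives
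\[
\sup_{t,s}\|\hat G-\tilde G\|_F\le C\sup_t\dM(\hmu(t),\mu(t))=O_p(n^{-1/2}).
\]
Products of uniformly bounded Donsker classes are Donsker (van der Vaart and Wellner 1996, Example 2.10.8). Hence $\sup_{t,s}\|\tilde G-G\|_F=O_p(n^{-1/2})$.

The remaining spectral argument is that of Dai and M\"uller (2018). Eigenvalues, and in $L^2$ the eigenfunctions of simple eigenvalues, change by at most a constant times the operator norm of the perturbation. The identity $\hat\phi_k(t)=\hat\lambda_k^{-1}\int\hat G(t,s)\hat\phi_k(s)\,ds$ and its population version then give the uniform rate.

For the scores, fix $D>0$ and let $\delta=Dn^{-1/2}$. On the event $\sup_t\dM(\hmu(t),\mu(t))\le\delta$, Lemma~\ref{lem:key} bounds $\int|\hat V_i-V_i|\,dt$ by $C\int U_\delta(\mu(t),X_i(t))\,dt$, which has mean at most $C\delta$. So $\int|\hat V_i-V_i|\,dt=O_p(n^{-1/2})$. With the uniform rate for $\hat\phi_k$, this proves the last claim.
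\end{proof}

\subsection*{Proofs for Sections~\ref{s:sharp} and~\ref{s:bm}}

The examples are mixtures built from one auxiliary process. For an integer $L\ge2$, let $S_0,\dots,S_L$ be independent and uniform on $[0,2]$. Put
\[
\chi_j(t)=\min\{1,(2-2|Lt-j|)_+\},\qquad \tau_L(t)=\operatorname{dist}\Big(\sum_jS_j\chi_j(t),\,2\mathbb Z\Big).
\]
At each $t$ some $\chi_j(t)$ equals one, so $\tau_L(t)$ is uniform on $[0,1]$. The values at the grid times $j/L$ are independent, and so are $\tau_L(s)$ and $\tau_L(t)$ when $|s-t|\ge2/L$. For every modulus $\omega$, concavity gives
\begin{equation}\label{eq:tau}
|\tau_L(s)-\tau_L(t)|\le\min(1,4L|s-t|)\le4\omega(|s-t|)/\omega(1/L).
\end{equation}

If $\cM$ has a cut point, fix $p,p^*$ and distinct $v_1,v_2\in\Log(p,p^*)$. Define a Lipschitz curve through $p^*$ by
\[
x(y)=\exp_p\{(1-y)v_1\}\ \text{ for }0\le y\le\tfrac12,\qquad x(y)=\exp_p\{(1+y)v_2\}\ \text{ for }-\tfrac12\le y\le0.
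\]
For $y\ne0$, the point $x(y)$ is not in $\Cut(p)$. The next lemma places mass near $p^*$ while preserving (B1)--(B3). Its first step is a corner-cutting argument of the kind used in Mather's shortening lemma (Villani 2009, Chapter~8).

\begin{Lemma}\label{lem:mix}
Let $Y$ be a continuous process with $|Y|\le1/2$ whose marginal law does not depend on $t$. Let $m\in(0,1)$, and suppose that $J=mE|Y(t)|^{-1}$ is small enough. Then there is $p'\in\cM$ such that the process equal to $x(Y(\cdot))$ with probability $m$, and constant at $p'$ otherwise, satisfies (B1)--(B3) with $\mu\equiv p$.
\end{Lemma}

\begin{proof}
We first show that for $y\ne0$ and $|w|\le1$,
\begin{equation}\label{eq:hess}
|\rho(\exp_pw,x(y))-\rho(p,x(y))+\ip{\log_px(y)}w|\le C|w|^2/|y| .
\end{equation}
By symmetry take $y>0$. Write $x=x(y)$, $v=\log_px$ and $z=\exp_pw$, and let $v'\in\Log(z,x)$. Let $\zeta,\zeta'\in T_x\cM$ be the corresponding terminal velocities. For $x'=\exp_xe$ with $|e|\le1$,
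\[
\frac{\rho(p,x)}{1-y}+\frac{\rho(x,p^*)}y=\rho(p,p^*)\le\frac{\rho(p,x')}{1-y}+\frac{\rho(x',p^*)}y .
\]
Lemma~\ref{lem:sc}, applied at $(z,x)$ and then at $(p,x)$, gives
\[
\rho(p,x')\le\rho(p,x)+\ip{v'-v}{z-p}+\ip{\zeta'}e+C(|w|^2+|e|^2).
\]
Applied at $(x,p^*)$, it gives $\rho(x',p^*)\le\rho(x,p^*)-y(1-y)^{-1}\ip\zeta e+C|e|^2$. Combining these three inequalities,
\[
0\le|v'-v||w|+\ip{\zeta'-\zeta}e+C|w|^2+C|e|^2/y .
\]
Choose $e=-cy(\zeta'-\zeta)$ with $c$ small. The inverse flow is Lipschitz, so $|v'-v|\le C|\zeta'-\zeta|$. We get $y|v'-v|^2\le C(|v'-v||w|+|w|^2)$, and hence $|v'-v|\le C|w|/y$. Now \eqref{eq:hess} follows from \eqref{eq:sc1} at $p$ and at $z$.

Set $p'=\exp_p\{-m(1-m)^{-1}E\log_px(Y(t))\}$. Then $\dM(p,p')\le Cm\le CJ$, and the linear terms of $F$ at $p$ cancel. Fix $\delta_1\le1$ such that the Hessian of $\rho$ in its first argument is at least $1/2$ when both arguments are within $\delta_1$ of $p$. For small $J$ and $|w|\le\delta_1$, \eqref{eq:hess} gives
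\[
F(\exp_pw,t)-F(p,t)\ge\{(1-m)/4-CJ\}|w|^2\ge|w|^2/8.
\]
Outside that ball, $F\ge(1-m)\delta_1^2/8>Cm\ge F(p,t)$. This proves (B2). Each $\rho(\cdot,x(y))$ with $y\ne0$ is smooth near $p$. So \eqref{eq:hess} and dominated convergence give a quadratic expansion of $F$, with $\Lambda\ge1/4$. It is uniform in $t$ because $F$ does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By monotonicity of $\omega$, $\ell$ is also the upper limit of $\omega(1/L)\log L$ over the integers.

(a) For $k\ge k_0$ let $\eta_k=2^{-k}$ and $g_k=16k^2\eta_k^{-1}\log(1/\eta_k)$. Choose integers $L_k$ with $\omega(1/L_k)\log L_k\ge4|v_1|g_k$ and $\log L_k\ge g_k^4$. Put
\[
b_k=g_k/\log L_k,\qquad m_k=\eta_kb_k,\qquad a_k=\eta_k^2b_k .
\]
With probability $m_k$, a trajectory belongs to group $k$ and equals $x(Y(t))$, where $Y=a_k+(b_k-a_k)\tau_{L_k}$. Otherwise it is constant at $p'$. Here $J\le4\sum_{k\ge k_0}\eta_k\log(1/\eta_k)$, so Lemma~\ref{lem:mix} applies for large $k_0$. By \eqref{eq:tau}, $X$ has modulus $\omega$. In every group $V=(1-Y)v_1$, and $b_k\le(\log L_k)^{-3/4}$. Thus $V$ has modulus $C\omega_{3/4}$ and satisfies the uniform CLT by (T3).

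Take $n=\lceil k^2/m_k^2\rceil$ and let $k\to\infty$. With probability tending to one, the number $\nu$ of sample curves in group $k$ lies in $[nm_k/2,2nm_k]$. Given the group labels and such a $\nu$, the probability that all these curves have $Y\le2a_k$ at a given grid time is at least
\[
\eta_k^{2\nu}\ge\exp\{-8k^2\log(1/\eta_k)/m_k\}=L_k^{-1/2}.
\]
There are more than $L_k$ independent grid times. So with probability tending to one, this happens at some time $t$.

Let $\delta=\max\{\dM(\hmu(t),p),2a_k|v_1|\}$, which is $o_p(1)$ by Proposition~\ref{prop:cons}. For each curve in group $k$, the pair $(p,p^*)$ is within $\delta$ of $(\hmu(t),X_i(t))$ in each coordinate. Lemma~\ref{lem:key}(iii), used with $v'=v_1$ and with $v'=v_2$, gives
\[
U_\delta(\hmu(t),X_i(t))\ge c|v_1-v_2|.
\]
Part (i) of the lemma, for the empirical distribution, then yields $\nu/n\le C\delta$. Thus $\delta\ge cm_k$. Since $a_k=o(m_k)$, we conclude that $\sqrt n\,\dM(\hmu(t),p)\ge c\sqrt n\,m_k\ge ck$.

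(b) Identify $S^1$ with $\bbR/2\pi\mathbb Z$. Choose $c_1>0$ and integers $L_k\to\infty$ with $\omega(1/L_k)\log L_k\ge4c_1$. We may assume that the intervals $I_k=[b_k,2b_k]$, where $b_k=c_1/\log L_k$, are disjoint subsets of $(0,1)$. Let $X=\pi-Y$, with $Y$ defined as follows. With probability $1/2$, $Y\equiv\pi$. Otherwise draw $Y_0$ uniformly from $[0,2\pi]$. If $Y_0\in I_k$, the curve belongs to group $k$ and $Y=b_k(1+\tau_{L_k})$. If $Y_0$ is in no $I_k$, then $Y\equiv Y_0$.

Each $X(t)$ is an equal mixture of the point mass at $0$ and the uniform law. So $F(z,t)=z^2/4+\text{constant}$ for $|z|\le\pi$, and (B1)--(B3) hold with $\mu\equiv0$. By \eqref{eq:tau}, $X$ has modulus $\omega$. Also $V=\pi-Y$ has modulus $C\omega_1$, so it satisfies the uniform CLT.

Take $n=\lceil c_2^2/b_k^2\rceil$ and let $k\to\infty$. The number of sample curves in group $k$ is $\nu=\{1+o_p(1)\}nb_k/(4\pi)$. For small enough $c_2>0$, we have $4^{-\nu}\ge L_k^{-1/4}$ with probability tending to one. The interval $[0,L_k^{-1/2}]$ contains at least $L_k^{1/2}$ grid times. So with probability tending to one it contains a time $t$ at which the whole group has $Y\le5b_k/4$, and a time $t'$ at which the whole group has $Y\ge7b_k/4$.

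Suppose that the uniform CLT held for $\hmu$. Then $\hmu(t)$ and $\hmu(t')$ would both equal $\hmu(0)+o_p(b_k)$. Theorem~\ref{thm:clt}, applied to the constant process $X(0)$, shows that $\hmu(0)/b_k$ has a nondegenerate normal limit. With probability bounded away from zero, $-\hmu(t)$ and $-\hmu(t')$ therefore both lie in $(5b_k/4,7b_k/4)$. On this event, the first identity in \eqref{eq:avg} reads
\[
\hmu(s)=\bar V(s)-\frac{2\pi}n\#\{i:Y_i(s)<-\hmu(s)\},\qquad s=t,t'.
\]
Curves outside group $k$ contribute equally to the two counts, and group $k$ contributes $\nu$ at $t$ and nothing at $t'$. Hence
\[
\hmu(t')-\hmu(t)=\bar V(t')-\bar V(t)+2\pi\nu/n=b_k/2+o_p(b_k),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
If $\alpha>1$, then (C2) holds with $q=\infty$. Suppose that $\cM$ has no cut point and $\alpha>1/2$. Then (C3) holds and the logarithm map is smooth. For $s$ near $t$, (B3) and smoothness give
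\[
c\,\dM(\mu(s),\mu(t))\le|E\log_{\mu(s)}X(t)|=|E\{\log_{\mu(s)}X(t)-\log_{\mu(s)}X(s)\}|\le C\omega_\alpha(|s-t|).
\]
Thus $\mu$, and hence $V$, has modulus $C\omega_\alpha$. Now (T3) and Theorem~\ref{thm:clt} apply.

The classes $\mathcal P_\alpha$ decrease with $\alpha$, so it remains to give counterexamples at $\alpha=1/2$ and $\alpha=1$. Theorem~\ref{thm:clt}, applied to the constant processes $X(t)$, shows that the finite-dimensional limits of $\sqrt n\,\hat w$ are those of $\Lambda^{-1}W$. It therefore suffices to make $W$ unbounded. Let $L_k=2^{2^k}$ and $Z_k=2\tau_{L_k}-1$ for $k\ge k_0$, with $k_0$ large.

For $\alpha=1/2$, fix a unit vector $u\in T_o\cM$. With probability $k^{-2}$ let $X=\exp_o(2^{-k/2}Z_ku)$, and otherwise let $X\equiv o$. The support lies in a small ball, on which the functions $\rho(\cdot,x)$ are smooth and strongly convex, and $E\log_oX(t)=0$. So (B1)--(B3) hold with $\mu\equiv o$, and $X\in\mathcal P_{1/2}$ by \eqref{eq:tau}.

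For $\alpha=1$, with probability $k^{-2}2^{-k}$ let $X=x(Y)$, where $Y=2^{-k}\operatorname{sign}(Z_k)|Z_k|^{1/2}$. Otherwise let $X\equiv p'$. Then $J=2\sum_{k\ge k_0}k^{-2}$, so Lemma~\ref{lem:mix} applies. With $h=|s-t|$,
\[
|Y(s)-Y(t)|\le C2^{-k}\min\{1,(L_kh)^{1/2}\}\le C\omega_1(h),
\]
so $X\in\mathcal P_1$. Put $u=v_1-v_2$. If $h\ge2/L_k$, then in group $k$ the signs of $Y(s)$ and $Y(t)$ differ with probability $1/2$. When they do, $|\ip{V(s)-V(t)}u|\ge|u|^2/2$.

In both examples, the $L^2$ distance $\sigma$ of the scalar process $\ip Wu$ satisfies
\[
\sigma(s,t)\ge ck^{-1}2^{-k/2}\quad\text{whenever }|s-t|\ge2/L_k,\ k\ge k_0 .
\]
Consider any sequence of partitions as in (T1). A cell of the $k$th partition with $\sigma$-diameter less than $c(k+2)^{-1}2^{-(k+2)/2}$ lies in an interval of length $2/L_{k+2}$. These intervals have total length at most $2L_k/L_{k+2}$, which is summable in $k$. So some $t$ lies in such a cell for only finitely many $k$. For this $t$, the series $\sum_k2^{k/2}\diam A_k(t)$ diverges, by comparison with the harmonic series. Thus $\gamma_2=\infty$, and $W$ has no bounded version.
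\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:q}]
Let $L_k=\lceil\exp(2^{kb})\rceil$. With probability $2^{-k}$, $k\ge1$, let $X=k^{-1}2^{k/q}(2\tau_{L_k}-1)$. Then $R\in L^q$, and (B1)--(B3) hold with $\mu\equiv0$. If $2^{-k}\le\eps<2^{1-k}$, the groups after the $k$th have total probability at most $\eps$. The other groups are Lipschitz with constant at most $8\cdot2^{k/q}L_k$. Hence $\log N(\eps)=O(\eps^{-b})$. Sudakov's inequality on the $k$th grid gives
\[
E\sup_tW(t)\ge ck^{-1}2^{k(b-1+2/q)/2}\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bm}]
By Kolmogorov's criterion, the paths are H\"older continuous with a constant that has finite moments. So (B1) holds, as does (C2) with $q=\infty$.

For $t>0$, the density $f_t$ of $X(t)$ is a smooth, strictly decreasing function of $\theta=\dM(o,\cdot)$ (Cheeger and Yau 1981). For $p\ne o$, let $\iota$ be the reflection that exchanges $o$ and $p$, and let $D$ be the hemisphere of points closer to $o$. Then
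\[
F(p,t)-F(o,t)=\int_D\{\rho(p,x)-\rho(o,x)\}\{f_t(x)-f_t(\iota x)\}\,dx>0 .
\]
This proves (B2) for $t>0$, and the case $t=0$ is trivial.

For (B3), use a smooth cutoff to split the law of $X(t)$ into a part supported away from $-o$ and a part supported away from $o$. On the first part, $\rho(z,\cdot)$ is smooth for $z$ near $o$. The second part has a smooth density whose derivatives are continuous in $t\in[0,1]$, and by rotation invariance derivatives in $z$ can be moved onto this density. Thus $F$ has a Hessian that is jointly continuous in $(z,t)$ for $z$ near $o$.

By symmetry, $\Lambda(t)$ is a multiple of the identity, and $\Lambda(0)=I$. For $t>0$, the Laplacian commutes with rotation-invariant integral operators, so integration by parts gives
\[
\operatorname{tr}\Lambda(t)=\int\rho(o,x)\,\nabla^2\!f_t(x)\,dx=-\int\theta f_t'(\theta)\,dx>0 ,
\]
where $\nabla^2$ is the Laplace--Beltrami operator. Theorems~\ref{thm:clt} and~\ref{thm:cov} now apply.
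\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Bhattacharya, R. and Lin, L. (2017). Omnibus CLTs for Fr\'echet means and nonparametric inference on non-Euclidean spaces. {\it Proc. Amer. Math. Soc.} {\bf145}, 413--428.
\item Bhattacharya, R. and Patrangenaru, V. (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds II. {\it Ann. Statist.} {\bf33}, 1225--1259.
\item Bishop, R. L. (1977). Decomposition of cut loci. {\it Proc. Amer. Math. Soc.} {\bf65}, 133--136.
\item Chang, X. and Hu, Q. (2026). Manifold-valued functional data analysis: estimation and minimax rates. arXiv:2612.00697.
\item Cheeger, J. and Yau, S.-T. (1981). A lower bound for the heat kernel. {\it Comm. Pure Appl. Math.} {\bf34}, 465--480.
\item Dai, X. and M\"uller, H.-G. (2018). Principal component analysis for functional data on Riemannian manifolds and spheres. {\it Ann. Statist.} {\bf46}, 3334--3361. arXiv:1705.06226.
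\item Dubey, P. and M\"uller, H.-G. (2022). Modeling time-varying random objects and dynamic networks. {\it J. Amer. Statist. Assoc.} {\bf117}. arXiv:2104.04628.
\item Gin\'e, E. and Zinn, J. (1984). Some limit theorems for empirical processes. {\it Ann. Probab.} {\bf12}, 929--989.
\item Hotz, T. and Huckemann, S. (2015). Intrinsic means on the circle: uniqueness, locus and asymptotics. {\it Ann. Inst. Statist. Math.} {\bf67}, 177--193.
\item Hotz, T., Le, H. and Wood, A. T. A. (2024). Central limit theorem for intrinsic Fr\'echet means in smooth compact Riemannian manifolds. {\it Probab. Theory Related Fields} {\bf189}, 1219--1246.
\item Jain, N. C. and Marcus, M. B. (1975). Central limit theorems for $C(S)$-valued random variables. {\it J. Funct. Anal.} {\bf19}, 216--231.
\item Le, H. and Barden, D. (2014). On the measure of the cut locus of a Fr\'echet mean. {\it Bull. Lond. Math. Soc.} {\bf46}, 698--708.
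\item Lin, Z. and Yao, F. (2019). Intrinsic Riemannian functional data analysis. {\it Ann. Statist.} {\bf47}, 3533--3577.
\item Lytchak, A. and Huckemann, S. F. (2025). Zero probability of the cut locus of a Fr\'echet mean on a Riemannian manifold. arXiv:2508.00747.
\item Nakabayashi, Y. (2026). Gaussian fluctuations of the gradient of the Fr\'echet function and nonstandard asymptotics of sample Fr\'echet means. arXiv:2610.28301.
\item Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. {\it Ann. Probab.} {\bf15}, 897--919.
\item Pal, S. (2026). A note on the cut-locus-corrected Fr\'echet mean central limit theorem. arXiv:2611.07956.
\item Pollard, D. (1985). New ways to prove central limit theorems. {\it Econometric Theory} {\bf1}, 295--313.
\item Shao, L., Lin, Z. and Yao, F. (2022). Intrinsic Riemannian functional data analysis for sparse longitudinal observations. {\it Ann. Statist.} {\bf50}, 1696--1721.
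\item Talagrand, M. (2014). {\it Upper and Lower Bounds for Stochastic Processes}. Springer.
\item van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.
\item Villani, C. (2009). {\it Optimal Transport: Old and New}. Springer.
\end{list}

\end{document}
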